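\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Isometric actions up to twice the minimal index]
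{Isometric actions of simple Lie groups\\ up to twice the minimal index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected noncompact simple Lie group $G$ act isometrically, with a dense orbit, on a pseudoRiemannian manifold $M$ of finite volume. Let $n_0$ and $m_0$ be the largest dimensions of lightlike subspaces tangent to $G$ and to $M$. For $M$ compact or complete, Quiroga-Barranco showed that $m_0=n_0$ forces $M$ to be finitely covered by a double coset space. We treat the range $m_0\le 2n_0$, $m_0<n_0+d$, where $d$ is the least dimension of a nontrivial representation of the Lie algebra of $G$. The second inequality is automatic in real rank one. In this range $M$ is either finitely covered by a double coset space, or is the quotient by a compact group of a suspension over a simple group that locally contains $G$ (Theorem A). For $m_0\le n_0+1$ we obtain a description with no completeness assumption (Theorem B). For $\SO(n,1)$, $n\ge3$, and $\SU(n,1)$, $n\ge2$, the first result fails at $m_0=2n_0+3$, and for $\SL(2,\R)$ the second fails at $m_0=n_0+2$ (Theorem C).
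\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected noncompact simple Lie group with Lie algebra $\g$, and $(M,h)$ is a connected smooth pseudoRiemannian manifold of finite volume. We assume that $G$ acts on $M$ smoothly, nontrivially, by isometries and with a dense orbit. Faithfulness is not required, so we take $G$ simply connected whenever convenient.

The basic examples are \emph{double coset spaces} $K\backslash L/\Gamma$. Here $\Gamma$ is a lattice in a connected Lie group $L$, the group $G$ acts through a homomorphism $G\to L$, and $K$ is a compact subgroup that centralizes the image. Zimmer's program \cite{Z3} asks how far a general action can be from these.

The \emph{index} of a nondegenerate quadratic space is the largest dimension of a lightlike (totally isotropic) subspace. Let $m_0$ be the index of $M$, and let $n_0$ be the index of $\g$, which is the same for all nonzero invariant symmetric forms. One always has $n_0\le m_0$. Theorem A of Quiroga-Barranco \cite{Q1} says that if $M$ is compact and $m_0=n_0$, then a finite covering of $M$ is a double coset space in which $G$ is a factor of $L$. Theorem A$'$ there gives the same for geodesically complete $M$.

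The equality $m_0=n_0$ makes the normal bundle to the orbits definite and integrable. The later work closest to ours keeps one of two restrictions. For complete $M$ with nondegenerate orbits and \emph{integrable} normal bundle, \cite[Theorem 1.1]{Q2} refines Gromov's splitting theorem \cite[5.3.E]{Gro} and shows that a finite covering of $M$ has the form $(G\times N)/\Gamma$. Nonintegrable normal bundles are studied in \cite{OQ1,OQ2,Q3}, for \emph{analytic} manifolds of \emph{low dimension}, and the global results there also assume completeness.

We make no assumption on integrability, dimension, analyticity or rank. For a Lie group $S$, a \emph{suspension over $S$} is an $S$-manifold $(S\times N)/\Gamma$. Here $\Gamma$ acts on the manifold $N$, $\rho:\Gamma\to S$ is a homomorphism, and the action $(s,x)\gamma=(s\rho(\gamma),x\gamma)$ is free and properly discontinuous. Let $d$ be the least dimension of a nontrivial real $\g$-module.

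\begin{mainthm}
Suppose that $M$ is compact or geodesically complete, and that
\begin{equation}\label{range}
m_0\le 2n_0\qquad\text{and}\qquad m_0<n_0+d .
\end{equation}
Then at least one of the following holds.
\begin{enumerate}
\item A finite covering of $M$ is $G$-equivariantly diffeomorphic to a double coset space $K\backslash L/\Gamma$, with $K$ acting freely on $L/\Gamma$.
\item $M=K\backslash(S\times N)/\Gamma$. More precisely, there exist:
\begin{itemize}
\item a simply connected simple Lie group $S$ and a nontrivial homomorphism $G\to S$,
\item a compact Lie group $K$ acting on $S$ by automorphisms that fix the image of $G$ pointwise,
\item a principal $K$-bundle $P\to M$ on which the $K$-action extends to $S\rtimes K$,
\end{itemize}
such that $P\to M$ is $G$-equivariant and $P$ is a suspension over $S$. The group $\Ad\rho(\Gamma)$ is either a lattice or dense in $\Ad S$.
\end{enumerate}
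Alternative {\rm(1)} holds if the orbits are degenerate. It also holds if they are nondegenerate and the metric is definite on the kernel of the integrability tensor of their normal bundle.
\end{mainthm}

The last assertion includes the case $m_0=n_0$. In real rank one, the pair $(n_0,d)$ equals $(1,2)$ for $\mathfrak{sl}(2,\R)$. For the remaining algebras $\so(n,1)$, $\mathfrak{su}(n,1)$, $\mathfrak{sp}(n,1)$ and $\mathfrak f_{4(-20)}$ it equals $(n,n+1)$, $(2n,2n+2)$, $(4n,4n+4)$ and $(16,26)$. So \emph{in real rank one the only restriction is $m_0\le 2n_0$}.

Alternative (2) is needed as soon as $m_0>n_0$. Let $G=\SO_0(n,1)$ with $n\ge 3$. Take a torsion-free cocompact lattice $\Gamma$ of $\SO_0(n+k,1)$ that maps onto $\mathbb Z$ (see \cite{Mil}), and let it act on a flat Lorentz torus $\mathbb T^2$ through the powers of an Anosov isometry. Then
\[
\SO(k)\backslash(\SO_0(n+k,1)\times \mathbb T^2)/\Gamma
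\]
is an ergodic example with $m_0=n_0+k+1$. For $k=0$, the normal derivative of $g$ at a point is unbounded but does not tend to infinity with $g$. This cannot happen on a compact double coset space. For $k\ge1$ the normal bundle is not integrable.

Our second result needs only the finiteness of the volume.

\begin{mainthm}
Suppose that $m_0\le n_0+1$. Then at least one of the following holds.
\begin{enumerate}
\item A finite covering of $M$ is $G$-equivariantly diffeomorphic to an open conull subset of a double coset space $K\backslash L/\Gamma$, over which $K$ acts freely.
\item The normal bundle is integrable, and $M$ is $G$-equivariantly isometric to $(G\times N)/\Gamma$, where $N$ is a Lorentz manifold and $\Gamma\subset G\times\Iso(N)$.
\end{enumerate}
If $m_0=n_0$, then {\rm(1)} holds, the open subset is all of $K\backslash L/\Gamma$, and $\g$ is an ideal in the Lie algebra of $L$.
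\end{mainthm}

Thus completeness is superfluous for the double coset description in Theorem A$'$ of \cite{Q1}. For $m_0=n_0+1$ null sets must be allowed, since one can remove a closed $\SO_0(n,1)$-orbit from $\SO_0(n+1,1)/\Gamma$.

One would like to drop the restriction on $m_0$ from both theorems. This is impossible.

\begin{mainthm}\leavevmode
\begin{enumerate}
\item Let $G$ be $\SO_0(n,1)$ with $n\ge3$, or $\SU(n,1)$ with $n\ge2$. Then $G$ has an ergodic isometric action on a compact analytic manifold with $m_0=2n_0+3$ that satisfies neither alternative of Theorem {\rm A}.
\item $\SL(2,\R)$ has an ergodic isometric action on a finite volume manifold with $m_0=n_0+2$ that satisfies neither alternative of Theorem {\rm B}.
\end{enumerate}
\end{mainthm}

So the constant $1$ in Theorem B is the best one valid for all $G$. For the two families in (1), the bound in Theorem A is within $2$ of the best possible. We do not decide the cases $m_0=2n_0+1$ and $m_0=2n_0+2$, and we claim no optimality for groups with property (T).

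Section \ref{prelim} collects consequences of Borel's density theorem. Section \ref{normal} shows that the integrability tensor has the same algebraic type at all points. Section \ref{flat} constructs the Lie algebra of $S$ and a flat connection by Cartan's method of equivalence. Unlike \cite{Q1,Q2,Q3}, we do not use Gromov's local Killing fields. Theorems A, B and C are proved in Sections \ref{proofA}, \ref{proofB} and \ref{proofC}.

\section{Some preliminaries on compact extensions}\label{prelim}

Modules are real and finite dimensional. A $G$-module $F$ splits as $F^G\oplus F'$, where $F'$ is the sum of its nontrivial irreducible submodules. We call $F$ \emph{pure} if $F^G=0$. We fix a nonzero $H\in\g$ with $\ad H$ diagonalizable over $\R$. Then $H$ is diagonalizable in every module, and has eigenvalues of both signs in every nontrivial one.

The vector field generated by $X\in\g$ is denoted by $X^*$. Lie algebras of vector fields are given the opposite of the usual bracket, so that $X\mapsto X^*$ is a homomorphism. A Lie algebra valued $1$-form $\theta$ is \emph{flat} if $d\theta(u,v)=[\theta(u),\theta(v)]$. This is the equation of the right invariant Maurer--Cartan form. We use Palais' theorem \cite{Pal}: a finite dimensional Lie algebra of vector fields that is generated by complete fields integrates to an action of the simply connected group.

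The next lemma is standard. Part (b) is the argument of Zimmer's embedding theorem \cite{Z2}.

\begin{lemma}\label{borel}
Let $G$ act on a manifold $X$ preserving a finite measure, and let $F$ be a $G$-module.
\begin{enumerate}
\item[(a)] A measurable equivariant map from $X$ to $F$, or to a Grassmannian of $F$, takes $G$-fixed values almost everywhere.
\item[(b)] Let a real algebraic group $O$ act linearly and algebraically on $F$, commuting with $G$. Let $Q\to X$ be a principal $O$-bundle to which the action lifts, and let $f:Q\to F$ be continuous and $G\times O$-equivariant. Then for every $q$ over almost every point of $X$ there is a homomorphism $\pi:\g\to\mathfrak o$ whose graph annihilates $f(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orbits of algebraic actions are locally closed. So over almost every ergodic component the values lie in a single orbit, of $G$ in (a) and of $G\times O$ in (b); see \cite[Chapters 2 and 3]{Z1}. This gives a finite invariant measure on $G/G_1$, where $G_1$ is the stabilizer in (a) and the projection of the stabilizer in (b). The image of $G_1$ in $\mathrm{GL}(F)$ has finite index in an algebraic group, so $G_1=G$ by Borel's density theorem. In (b), Levi's theorem then provides $\pi$.
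\end{proof}

An \emph{extension} of $M$ is a principal bundle $P\to M$ with compact structure group $K$ acting on the left, together with a lift of the $G$-action commuting with $K$ and a $G$-invariant connection. It carries a finite smooth $G\times K$-invariant measure. We call $P$ \emph{reduced} if it has no smooth $G$-invariant reduction to a proper closed subgroup of $K$. A reduced extension is connected. Reductions inherit connections by projection. Hence, by the descending chain condition for compact Lie groups, every extension contains a reduced one.

A smooth function, form or vector field on $P$ is \emph{finite} if it lies in a finite dimensional $G\times K$-invariant space. It is \emph{pure} if that space can be chosen to be a pure $G$-module.

\begin{lemma}\label{constant}
On a reduced extension every finite function is constant.
\end{lemma}

\begin{proof}
Such a function is a component of a smooth $G\times K$-equivariant map $f:P\to F$. By Lemma \ref{borel} and continuity, $f$ is $G$-invariant. The induced map $M\to K\backslash F$ is constant because there is a dense orbit, so $f(P)=Kv$ for some $v$. Then $f^{-1}(v)$ is an invariant reduction to the stabilizer of $v$, which must therefore be $K$.
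\end{proof}

Our extensions arise as follows. Let $\mathcal E\subset TM$ be an invariant nondegenerate subbundle and $\sigma:G\to \mathrm O(E)$ a representation. Let $G$ act on isometries $u:\mathcal E_x\to E$ by
\begin{equation}\label{lift}
g\cdot u=\sigma(g)\circ u\circ dg^{-1}.
\end{equation}
Suppose that $P$ is an invariant principal bundle of such isometries whose structure group $K$ is compact and commutes with $\sigma(G)$. The Levi-Civita connection, projected to $\mathcal E$, gives a $G\times K$-equivariant $\so(E)$-valued form on $P$. An equivariant projection $\so(E)\to\mathfrak k$ turns it into an invariant connection. So $P$ is an extension, and its tautological form $TP\to E$ is $G\times K$-equivariant.

We say that $M$ is \emph{framed} if some extension has a $G\times K$-equivariant form $\vartheta:TP\to E$ that vanishes on the fibers and induces isomorphisms $T_xM\to E$.

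\begin{lemma}\label{framed}
If $M$ is framed, then a reduced extension $P$ carries a flat $G\times K$-equivariant coframe $\theta:TP\to\fl$, for a Lie algebra structure on $\fl=E\oplus\mathfrak k$. The coframe identifies $\fl$ with the algebra of all finite vector fields, which contains $\g$ and $\mathfrak k$ as commuting subalgebras. If these fields are complete, alternative {\rm(1)} of Theorem {\rm A} holds.
\end{lemma}

\begin{proof}
Pass to a reduced extension and let $\theta$ be the sum of $\vartheta$ and the connection form. The coefficients of $d\theta$, and those of any finite vector field, are constant by Lemma \ref{constant}. This proves the first two assertions. If the fields are complete, they generate a Lie group $L$ of diffeomorphisms acting transitively on $P$, with discrete stabilizer $\Gamma$. The density of the coframe with respect to the invariant measure is a finite function, hence constant, so $\Gamma$ is a lattice. The group $L$ contains the identity component $K_0$ of $K$, and $K_0\backslash L/\Gamma\to M$ is a finite covering.
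\end{proof}

\begin{lemma}\label{susp}
Let a simply connected Lie group $S$ act on a connected manifold $P$. If there is a flat form $\eta:TP\to\s$ with $\eta(Y^*)=Y$ for all $Y\in\s$, then $P$ is a suspension over $S$.
\end{lemma}

\begin{proof}
Let $D:\widetilde P\to S$ be a developing map of $\eta$. Then $D(sp)=sD(p)$ and $D(p\gamma)=D(p)\rho(\gamma)$ for a homomorphism $\rho:\pi_1(P)\to S$. With $N=D^{-1}(e)$, the action map $S\times N\to\widetilde P$ is a diffeomorphism. Deck transformations commute with $S$, so they have the required form.
\end{proof}

\section{The normal bundle to the orbits}\label{normal}

In this section and the next we assume \eqref{range}, but neither compactness nor completeness.

By Lemma \ref{constant}, $B(X,Y)=h(X^*,Y^*)$ is constant on $M$. It is an invariant form on $\g$, so it is zero or nondegenerate. A Killing field of constant length satisfies $\nabla_{X^*}X^*=0$, and polarization gives
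\begin{equation}\label{nabla}
2\nabla_{Y^*}X^*=[X,Y]^* .
\end{equation}
Hence each isotropy algebra is an ideal. At a fixed point, the linearization of $\nabla_{X^*}X^*=0$ would say that every $X$ acts on the tangent space with square zero. The isotropy representation, and so the action, would then be trivial. Thus the action is locally free everywhere, as was known from \cite{Sza,Zeg}.

\begin{lemma}\label{light}
If $B=0$, then $M$ is framed.
\end{lemma}

\begin{proof}
Here $\dim\g\le m_0\le 2n_0\le\dim\g$, so the orbits are tangent to maximal lightlike subspaces. Thus $T_xM$ is isometric to $E=\g\oplus C\oplus\g^*$ with $C$ definite. Let $\sigma=\Ad\oplus1\oplus\Ad^*$, and let $Q$ be the bundle of isometries $u:T_xM\to E$ with $u(X^*_x)=X$, with the action \eqref{lift}. Its structure group is $\mathrm O(C)\ltimes U$, with $U$ unipotent. The Lie algebra $\mathfrak u$ is a central extension of $C\otimes\g$ by $\wedge^2\g$, so it is a pure module.

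By \eqref{nabla}, the element $a_u(X)=2u(\nabla X^*)u^{-1}-\sigma(X)$ annihilates $\g$, so it lies in $\so(C)\oplus\mathfrak u$. Its first component is an equivariant map $U\backslash Q\to\Hom(\g,\so(C))$, which vanishes by Lemma \ref{borel}. With bases $X_i,X^i$ dual for the Killing form, put
\[
c(u)=\sum_i[\sigma(X^i),a_u(X_i)]\in\mathfrak u .
\]
Let $\Delta$ be the Casimir operator, which is invertible on pure modules. For $\nu\in\mathfrak u$ we have $c(e^\nu u)=c(u)-\Delta\nu$ modulo $\wedge^2\g$, with equality when $\nu\in\wedge^2\g$. So every $U$-orbit contains exactly one zero of $c$, and this zero depends smoothly on the orbit. The zeros form a $G$-invariant principal $\mathrm O(C)$-bundle, and its tautological form frames $M$.
\end{proof}

From now on let $B$ be nondegenerate, and let $\NN$ be the normal bundle to the orbits. Its index $r$ is at most $m_0-n_0$, so
\begin{equation}\label{r}
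r\le n_0,\qquad r<d.
\end{equation}
As in \cite{Gro,Q1}, let $\omega:TM\to\g$ be the orthogonal projection to the orbits. The \emph{integrability tensor} is $\Omega=d\omega|_{\wedge^2\NN}$; it vanishes exactly when $\NN$ is integrable. Let $W_x\subset\NN_x$ be its kernel. The zero space counts as definite.

\begin{prop}\label{type}
The spaces $W_x$ form a smooth, nondegenerate and integrable subbundle. There is an extension with an equivariant form $\vartheta=(\omega,\vartheta_0):TP\to\g\oplus E_0$ that is onto at every point and whose kernel is the preimage of $W$. The module $E_0$ has an invariant metric for which it is isometric to $\NN_x\cap W_x^\perp$. Moreover, $E_0$ is pure or $W$ is definite, and in the latter case $M$ is framed.
\end{prop}

\begin{proof}
Define $J_x:\g\to\so(\NN_x)$ by $h(J_x(X)u,v)=B(X,\Omega(u,v))$. Let $\NN_0$ be a model fiber and $O=\mathrm O(\NN_0)$. We view $J$ as a $G\times O$-equivariant map from the orthonormal frame bundle of $\NN$ to $\Hom(\g,\so(\NN_0))$. Let $\mathcal J$ be the $G\times O$-orbit of a value taken over a dense $G$-orbit. It is open in its closure, and that closure contains all values of $J$. So $J$ takes values in $\mathcal J$ over a nonempty open set. Lemma \ref{borel} now gives $J_0\in\mathcal J$ and $\pi:\g\to\so(\NN_0)$ with
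\begin{equation}\label{equiv}
[\pi(X),J_0(Y)]=J_0([X,Y]).
\end{equation}
In particular, $\mathcal J$ is a single $O$-orbit. Regard $\NN_0$ as a module through $\pi$. Let $W_0$ be the common kernel of the operators $J_0(X)$, and let $E_0=W_0^\perp$ be the sum of their images.

\emph{Step 1: $E_0$ has no nonzero lightlike submodule, and $E_0$ is pure or $W_0$ is definite.} By \eqref{r}, every lightlike submodule of $\NN_0$ is trivial. Suppose that $\NN_0$ has no submodule isomorphic to $\g$. For a fixed vector $v$, the equivariant map $X\mapsto J_0(X)v$ is then zero. So $\NN_0^G\subset W_0$, the module $E_0$ is pure, and the claim follows.

Suppose instead that $A\subset\NN_0$ is a submodule isomorphic to $\g$. It is not lightlike, so it is nondegenerate of index $n_0$. By \eqref{r}, $A^\perp$ is definite, and hence a trivial module. So $\NN_0$ has no nonzero lightlike submodule. If $J_0=0$, then $E_0=0$. Otherwise $E_0$ is nontrivial by \eqref{equiv}, so it contains $A$, and $W_0\subset A^\perp$ is definite.

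In particular, $\NN_0=E_0\oplus W_0$.

\emph{Step 2: $\mathcal J$ is closed.} Let $\cA\subset\End(E_0)$ be the unital associative algebra generated by $J_0(\g)$. Its radical $\mathcal R$ is stable under adjoints and under conjugation by $\pi(G)$. If $\mathcal R^k\ne0=\mathcal R^{k+1}$ with $k\ge1$, then $\mathcal R^kE_0$ is a nonzero lightlike submodule. So $\cA$ is semisimple.

The $\mathrm{GL}(\NN_0)$-conjugacy class of a completely reducible tuple of matrices is closed. (This is \cite{Art} over $\C$, and real tuples that are conjugate over $\C$ are conjugate over $\R$.) So the class of $J_0$ is a closed submanifold. Its skew elements form the fixed set of the involution $T\mapsto-T^*$. That set is a closed submanifold whose tangent space at any $J_1$ is $[\so(\NN_0),J_1]$. As in Richardson's argument \cite{Ric}, the $O$-orbits in it are therefore open, and hence closed.

It follows that $J_x$ is isometrically conjugate to $J_0$ at \emph{every} $x$. So $W$ is a smooth nondegenerate subbundle.

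\emph{Step 3: $\pi(\g)|_{E_0}\subset\cA$.} Each derivation of $\cA$ is induced by a unique element of $[\cA,\cA]$. So on $E_0$ we have $\pi=\sigma+\pi_1$, where $\sigma:\g\to[\cA,\cA]$ and $\pi_1$ are representations and $\pi_1$ commutes with $\cA$. By uniqueness, both are skew. If $\pi_1\ne0$, let $F$ be an eigenspace of $\pi_1(H)$ with nonzero eigenvalue. It is lightlike and $\cA$-invariant. Since $\dim F<d$, the representation $\sigma$ is trivial on $F$. Then $J_0([X,Y])=[\sigma(X),J_0(Y)]$ vanishes on $F$. This gives $F\subset W_0\cap E_0=0$, a contradiction.

\emph{Step 4: the extension.} Let $K$ be the centralizer of $\cA$ in $\mathrm O(E_0)$. It commutes with $\pi(G)$ by Step 3. If this algebraic group were noncompact, its Lie algebra would contain a nonzero $T$ that is nilpotent or diagonalizable over $\R$. The image of the last nonzero power of $T$, or an eigenspace with nonzero eigenvalue, would be a lightlike submodule. So $K$ is compact. Let $P$ consist of the isometries $\NN_x\cap W_x^\perp\to E_0$ that carry $J_x$ to $J_0$. By \eqref{equiv}, it is invariant under the action \eqref{lift} defined by $\pi$. Take for $\vartheta_0$ its tautological form. If $W$ is definite, the fiber product of $P$ with the orthonormal frame bundle of $W$ frames $M$.

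Finally, $d\omega(X^*,u)=[X,\omega(u)]=0$ for $u\in\NN$. So $W$ is the set of vectors $u$ with $\omega(u)=0$ and $\iota_ud\omega=0$. Its sections satisfy $\mathcal L_u\omega=0$, and so $W$ is integrable.
\end{proof}

\section{Construction of a flat connection}\label{flat}

In this section we assume that $M$ is \emph{not} framed. Then $B$ is nondegenerate and $E_0$ is pure. We fix a reduced extension $P$ contained in the one from Proposition \ref{type}. Let $\FF$ and $\YY$ be the spaces of all pure $1$-forms and all pure vector fields on $P$.

\begin{lemma}\label{pure}
Pure forms vanish on the fibers of $P$. For every $p\in P$ over $x\in M$, evaluation at $p$ embeds $\FF$ onto a nondegenerate subspace of $T^*_xM$. Metric duality and horizontal lifting identify $\FF$ with $\YY$. The module $\g$ occurs exactly once in $\YY$.
\end{lemma}

\begin{proof}
Let $\FF_1\subset\FF$ be a finite dimensional invariant subspace containing the components of $\omega$. By Lemma \ref{constant}, evaluation on a fundamental field of $K$ is a $G$-invariant linear functional on $\FF_1$, so it is zero. For the same reason, pure vector fields are annihilated by the connection form. This gives the identification of $\FF$ with $\YY$.

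By Lemma \ref{constant} again, the dual metric defines a constant invariant bilinear form on $\FF_1$. Suppose that its kernel contains an irreducible $G$-submodule $F\ne0$. By Lemma \ref{borel}, the forms in $F$ that vanish at $p$ make up a submodule for almost every $p$. Hence evaluation is injective on $F$ at some $p$. Its image is lightlike and orthogonal to the components of $\omega$. So it is dual to a lightlike subspace of $\NN_x$ of dimension at least $d$, contrary to \eqref{r}. Thus the form on $\FF_1$ is nondegenerate. Being constant, it forces evaluation to be injective, with nondegenerate image, at every point. In particular $\dim\FF\le\dim M$.

If $\g$ occurred twice, there would be a copy of $\g$ in $\FF$ orthogonal to the components of $\omega$. By \eqref{r} it would be nondegenerate, so $\FF$ would have index at least $2n_0\ge m_0$. The annihilator of $\FF$ in $TM$ would then be definite. Adding its orthonormal frames would frame $M$.
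\end{proof}

Every finite field is the sum of a pure field and a $G$-invariant finite field, and the latter normalizes $\YY$. Hence
\[
\h=\YY+[\YY,\YY]
\]
is a finite dimensional Lie algebra. It contains $\g$.

\begin{prop}\label{connection}
There are a $K$-invariant simple subalgebra $\s$ with $\g\subset\s\subset\h$, and a flat form $\eta:TP\to\s$ such that $\eta(Y)=Y$ for all $Y\in\s$.
\end{prop}

\begin{proof}
Consider the $G\times K$-submodules of $\FF$ that contain the components of $\omega$ and whose common kernel in $TP$ is integrable. Proposition \ref{type} provides one. Let $\FF_1$ be a maximal one. Write $\vartheta:TP\to E=\FF_1^*$ for the corresponding form and $\WW=\ker\vartheta$. By Lemma \ref{pure} there is an equivariant linear map $e\mapsto Y_e$ from $E$ to $\YY$ with $\vartheta(Y_e)=e$.

\emph{Step 1: a connection form.} Since $\WW$ is integrable, there is a unique form $\alpha:TP\to\End(E)$ with
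\[
\alpha(Y_e)=0,\qquad \iota_wd\vartheta=\alpha(w)\vartheta\quad(w\in\WW).
\]
It is $G\times K$-equivariant. Let $\mathfrak b=\End(E)^G$, and let $\alpha'$ be the component of $\alpha$ in the pure part of $\End(E)$. The components of $\alpha'$ lie in $\FF$, so
\[
\ker\vartheta\cap\ker\alpha'=\{w\in\WW:\alpha(w)\in\mathfrak b\}
\]
has constant rank. Its sections are the sections $w$ of $\WW$ for which $\mathcal L_w\vartheta=b\,\vartheta$ with a $\mathfrak b$-valued function $b$. They are closed under brackets because $\mathfrak b$ is a Lie algebra. By maximality, the components of $\alpha'$ lie in $\FF_1$. They vanish on all $Y_e$, so $\alpha'=0$. Thus $\alpha$ takes values in $\mathfrak b$.

\emph{Step 2: the structure equations.} The form $d\vartheta-\alpha\wedge\vartheta$ is annihilated by contraction with $\WW$. So, by Lemma \ref{constant},
\[
d\vartheta(u,v)=\alpha(u)\vartheta(v)-\alpha(v)\vartheta(u)+T(\vartheta u,\vartheta v)
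\]
for a constant invariant tensor $T:\wedge^2E\to E$. Put $R=d\alpha-\alpha\wedge\alpha$. Differentiating and contracting with $w\in\WW$ gives
\begin{equation}\label{bianchi}
R(w,u)\vartheta(v)-R(w,v)\vartheta(u)=(\alpha(w)\cdot T)(\vartheta u,\vartheta v),
\end{equation}
where the dot is the natural action of $\End(E)$ on tensors. Taking $u\in\WW$ shows that $R(\WW,\WW)=0$. So $\iota_wR=\beta\circ\vartheta$ for some $\beta\in\Hom(E,\mathfrak b)$, and \eqref{bianchi} reads
\[
\partial\beta=\alpha(w)\cdot T,\qquad\text{where }\ \partial\beta(e,f)=\beta(e)f-\beta(f)e .
\]
The map $\partial$ is equivariant and $\Hom(E,\mathfrak b)$ is pure, while $\alpha(w)\cdot T$ is $G$-fixed. So both sides vanish. Now $b(e,f)=\beta(e)f$ is symmetric, and hence commutes with $\g$ in each variable separately. This gives
\[
XYb(e,f)=b(Ye,Xf)=YXb(e,f)\qquad(X,Y\in\g).
\]
Since $\g=[\g,\g]$ and $E$ is pure, $\beta=0$.

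Thus $\iota_wR=0$ for all $w\in\WW$, and $R(u,v)=R_0(\vartheta u,\vartheta v)$ with $R_0$ constant and invariant. Contracting $dR=\alpha\wedge R-R\wedge\alpha$ with $w$ gives $\alpha(w)\cdot R_0=0$. So $\alpha$, and therefore $R_0$, takes values in the Lie algebra
\[
\mathfrak i=\{A\in\mathfrak b: A\cdot T=0,\ A\cdot R_0=0\}.
\]
Following Nomizu's construction \cite{Nom}, extend the bracket of $\mathfrak i$ to $\mathfrak q=E\oplus\mathfrak i$ by
\[
[A,e]=Ae,\qquad [e,f]=T(e,f)+R_0(e,f).
\]
Then $\theta=\vartheta+\alpha$ satisfies $d\theta(u,v)=[\theta(u),\theta(v)]$. The Jacobi identity holds when one entry lies in $\mathfrak i$, by the definition of $\mathfrak i$. For three entries in $E$, it is the identity $d^2\theta=0$ evaluated on the fields $Y_e$. So $\mathfrak q$ is a Lie algebra and $\theta$ is flat.

\emph{Step 3: the simple algebra.} By Lemma \ref{constant}, $\theta$ is constant on each field in $\h$, so it defines a homomorphism $\h\to\mathfrak q$. We have $\theta(\YY)=E$, so the image is the ideal $E+[E,E]$.

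A completely reducible group of automorphisms of a Lie algebra preserves a Levi subalgebra \cite{Mos}. Let $\mathfrak m\subset\h$ be a $G\times K$-invariant one. Then $\mathfrak m+\g$ is a semisimple subalgebra, so $\g\subset\mathfrak m$. Every simple ideal of $\mathfrak m$ to which $\g$ projects nontrivially contains a copy of the module $\g$. By Lemma \ref{pure} there is only one such ideal $\s$. It contains $\g$ and is $K$-invariant.

The homomorphism $\theta$ is nonzero on $\g$, hence injective on $\s$. In the semisimple algebra $\mathfrak q/\mathrm{rad}\,\mathfrak q$, the image of $\h$ is an ideal, and so it equals the image of $\mathfrak m$. Therefore $\s$ maps isomorphically onto a simple ideal. Projection to that ideal gives a homomorphism $j:\mathfrak q\to\s$ with $j\circ\theta|_{\s}=\mathrm{id}$. Take $\eta=j\circ\theta$.
\end{proof}

\section{Proof of Theorem A}\label{proofA}

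Let $P$ be the extension of Lemma \ref{framed} if $M$ is framed, and that of Section \ref{flat} otherwise. In both cases the pure fields form a finite dimensional space $\YY$, a nonzero pure field vanishes nowhere, and $\h=\YY+[\YY,\YY]$ is a Lie algebra. The next two lemmas are trivial when $M$ is compact.

\begin{lemma}\label{complete}
If $M$ is compact or geodesically complete, the fields in $\h$ are complete.
\end{lemma}

\begin{proof}
Assume that $M$ is geodesically complete. Let $\YY_+$ be the sum of the eigenspaces of $H$ in $\YY$ with positive eigenvalue. It is a nilpotent Lie algebra, and together with $\g$ it generates $\h$. By Palais' theorem it suffices to treat $\YY_+$.

For $Y,Z\in\YY_+$, let $\nabla_YZ$ be the horizontal lift of the covariant derivative, along $Y$, of the projection of $Z$. This is a finite field, and eigenvalues of $H$ add, so it lies in $\YY_+$. Thus the leaves of $\YY_+$ carry a connection with constant coefficients. Its geodesics solve $\dot p=y(t)_p$ and $\dot y=-\nabla_yy$. The second equation is triangular, so $y(t)$ exists for all $t$. The curve $p(t)$ is a horizontal lift of a geodesic of $M$, so it also exists for all $t$.

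The universal covering of a leaf develops into the simply connected group of $\YY_+$, by a local diffeomorphism that preserves the frames and the connections. A connection preserving local diffeomorphism from a geodesically complete manifold to a connected one is a covering \cite{Hic}. So the developing map is a diffeomorphism, and the fields are complete.
\end{proof}

In the framed case, fix a $K$-invariant Euclidean norm on $\fl$ for which the eigenspaces of $\ad H$ are orthogonal. It defines a Riemannian metric on $P$. For a subalgebra $\mathfrak a\subset\fl$, let $r_{\mathfrak a}(p)\in(0,\infty]$ be the supremum of the radii of the compact closed balls about $p$ in its $\mathfrak a$-leaf. Equivalently, it is the largest number such that $\dot p=c(t)_p$ can be solved from $p$ for every path $c(t)$ in $\mathfrak a$ with $\int|c|<r_{\mathfrak a}(p)$. This function is lower semicontinuous on $P$ and $1$-Lipschitz along the leaves. A leaf on which it is constant is complete. We write $\mathfrak c=\fl^G$. Then $\h$ is the ideal of $\fl$ generated by $\g$, and $\fl=\h+\mathfrak c$.

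\begin{lemma}\label{center}
If $M$ is framed and the fields in $\h$ are complete, then all fields in $\fl$ are complete.
\end{lemma}

\begin{proof}
The simply connected group $A$ of $\h$ acts on $P$. If $p(t)$ solves $\dot p=c(t)_p$ with $c(t)\in\mathfrak c$, then so does $a(t)p(t)$, where $a(t)$ is the image of $a\in A$ under the path of automorphisms generated by $\ad c(t)$. So $r_{\mathfrak c}$ is $A$-invariant. It is also Lipschitz along the $\mathfrak c$-leaves, and hence continuous on $P$. Being $G\times K$-invariant, it is constant. So the fields in $\mathfrak c$ are complete, and Palais' theorem applies.
\end{proof}

If $M$ is framed, Lemmas \ref{complete}, \ref{center} and \ref{framed} give alternative (1). By Lemma \ref{light} and Proposition \ref{type}, this covers the two cases named at the end of the theorem.

If $M$ is not framed, let $S$ be the simply connected group of the algebra $\s$ from Proposition \ref{connection}. By Lemma \ref{complete} it acts on $P$. The group $K$ normalizes $\s$ and fixes $\g$, so $S\rtimes K$ acts. By Lemma \ref{susp}, $P=(S\times N)/\Gamma$.

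The divergence of a field in $\s$ is constant by Lemma \ref{constant}, and hence zero because $\s=[\s,\s]$. So $S$ preserves the measure of $P$, and the closure of $\Ad\rho(\Gamma)$ has finite covolume in $\Ad S$. By Borel's density theorem, the Lie algebra of this closure is an ideal of $\s$. So the closure is a lattice or all of $\Ad S$. This completes the proof of Theorem A.

\section{Proof of Theorem B}\label{proofB}

Without completeness, we have to enlarge $P$ before integrating $\fl$.

\begin{prop}\label{completion}
Suppose that $M$ is framed, with $P$ and $\fl$ as in Lemma {\rm\ref{framed}}. Assume that $H$ annihilates a nonzero vector in every irreducible submodule of $\fl$. Then $P$, with its coframe, is an open conull subset of some $L/\Gamma$, where $L$ has Lie algebra $\fl$ and $\Gamma$ is a lattice.
\end{prop}

\begin{proof}
Let $a_t=\exp(tH)$ and $\fl_0=\ker\ad H$. By hypothesis, $\Ad(G)\fl_0$ spans $\fl$. Write $\varphi^Y_t$ for the local flow of $Y\in\fl$. We use the Riemannian metric from Section \ref{proofA}, whose volume is a constant multiple of the invariant measure.

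\emph{Step 1: a bounded measurable function $f$ invariant under $K$ and $a_t$ is essentially constant.} We begin with a version of Hopf's argument. If $[H,Y]=\lambda Y$ with $\lambda\ne0$ and $\psi\in C_c^\infty(P)$, then $Y(\psi\circ a_t)=e^{\lambda t}(Y\psi)\circ a_t$. Apply the mean ergodic theorem in the time direction in which $e^{\lambda t}\to0$. It shows that $Y$ annihilates, as a distribution, the projection of $\psi$ to the $a_t$-invariant functions. These projections are dense among such functions, so $Yf=0$. The vectors $Y$ generate a subalgebra that is normalized by $\fl_0$, hence is an ideal, hence is $\h$. So $\h f=0$, and in particular $f$ is $G$-invariant.

Let $P_\varepsilon$ be the open $G\times K$-invariant set on which $\varphi_1^Y$ is defined for all $Y\in\mathfrak c$ with $|Y|\le\varepsilon$. For a smooth radial approximate identity $\chi_\varepsilon$ supported in that ball, put
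\[
f_\varepsilon(p)=\int_{\mathfrak c}\chi_\varepsilon(Y)\,f(\varphi^Y_1p)\,dY\qquad(p\in P_\varepsilon).
\]
Locally, $f$ is a function on the leaf space of $\h$. For small $\varepsilon$, the map $Y\mapsto\varphi_1^Yp$ is transverse to these leaves, so $f_\varepsilon$ is smooth. It is $G\times K$-invariant, and hence constant because $M$ has a dense orbit. Finally, $f_\varepsilon\to f$ locally in $L^1$.

\emph{Step 2: the flows of $\fl_0$ are Lipschitz.} The function $r_{\fl_0}$ is invariant under $K$ and $a_t$, so it is essentially constant. By Fubini's theorem and continuity along leaves, it is constant on the $\fl_0$-leaf of almost every point. These leaves are complete. So for $X\in\fl_0$ the map $\Phi=\varphi_1^X$ is defined on an open, conull, $a_t$-invariant set $D$, where it satisfies $\Phi^*\theta=e^{\ad X}\theta$. It multiplies volume by a constant. Since the volume is finite and the same applies to $-X$, that constant is $1$.

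Let $Y$ be an eigenvector of $\ad H$. We claim that the whole $Y$-trajectory of almost every $p$ lies in $D$. For the eigenvalue $0$, this follows from the completeness of the leaves. For a nonzero eigenvalue, take $p\in D$ recurrent for $a_t$ in both time directions. A suitable $a_t$ moves any compact piece of the trajectory into a given neighborhood of $p$, and so into $D$. As $D$ is invariant, the claim follows.

Hence, if $f$ is $1$-Lipschitz on $P$, then $f\circ\Phi$ is Lipschitz along almost every $Y$-trajectory, with a constant independent of $f$. The vectors $Y$ span $\fl$, so the distributional gradient of $f\circ\Phi$ is uniformly bounded on all of $P$. Therefore $f\circ\Phi$ is Lipschitz on $D$ for the distance of $P$. Taking distance functions for $f$, we see that $\Phi$ is Lipschitz. It follows that $\varphi^X_t$ extends to a flow of bi-Lipschitz homeomorphisms of the metric completion $\overline P$. This flow is continuous, since it moves points by at most $|tX|$.

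\emph{Step 3: the homogeneous space.} The elements of $G$ are also bi-Lipschitz. Let $\mathcal G$ be the group of homeomorphisms of $\overline P$ generated by $G$ and the flows above. Put $P'=\mathcal GP$, an open subset of $\overline P$.

Each $\gamma\in\mathcal G$ satisfies $\gamma^*\theta=A\theta$ on an open conull subset of $P$, for some automorphism $A$ of $\fl$. Choose local charts into a Lie group that carry $\theta$ to the Maurer--Cartan form. In such charts, a Lipschitz map satisfying this equation almost everywhere is locally an automorphism followed by a right translation. So $\gamma$ is smooth and satisfies the equation on all of $P\cap\gamma^{-1}P$. Consequently the smooth structure and the flat coframe extend to $P'$, which is Hausdorff and connected.

By continuity, the extended flows are the flows of the extended fields. So the fields in $\Ad(G)\fl_0$ are complete on $P'$. They span $\fl$, and Palais' theorem gives $P'=L/\Gamma$. Countably many sets $\gamma P$ cover $P'$, and each $\gamma P\setminus P$ is null. So $P$ is conull and $\Gamma$ is a lattice.
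\end{proof}

We now prove Theorem B. Since $n_0\ge1$ and $d\ge2$, condition \eqref{range} holds. Since $m_0\le n_0+1<\dim\g$, the orbits are nondegenerate, and $\NN$ has index at most $1$. Apply Proposition \ref{type}.

Suppose that $W$ is indefinite. Then $E_0$ is pure and definite, so $E_0=0$. Thus $\Omega=0$, the bundle $\NN$ is Lorentz, and $\omega$ is flat. Lemma \ref{susp} gives $M=(G\times N)/\Gamma$, where $N$ is a normal leaf in $\widetilde M$. The metric is a product because it is $G$-invariant and $B$ is constant. This is alternative (2).

Suppose that $W$ is definite. Then $M$ is framed, and $\fl$ is the sum of $\g$, $E_0$ and a trivial module. A nontrivial irreducible submodule of $E_0$ is Lorentz, of dimension at least $3$. On it, $H$ has at most two nonzero eigenvalues counted with multiplicity, so it has a kernel. Thus Proposition \ref{completion} applies. Taking $L$ to act effectively and dividing by $K_0$, as in Lemma \ref{framed}, we obtain alternative (1).

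If $m_0=n_0$, then $\NN$ is definite and $\fl=\g\oplus\mathfrak c$. So $\h=\g$ is an ideal consisting of complete fields, and Lemmas \ref{center} and \ref{framed} give the last assertion.

\section{Proof of Theorem C}\label{proofC}

\subsection*{The compact examples}
We twist a homogeneous space by a homomorphism from its lattice to the centralizer of $G$. This device goes back to the deformations of quotients of $\SL_2$ by Goldman and Ghys \cite{Gol,Ghy}. Here the twist is unipotent.

Let $\mathbb F=\R$ in the orthogonal case and $\mathbb F=\C$ in the unitary case. Give $U=\mathbb F^{n+2}$ the form
\[
|x_0|^2+\dots+|x_n|^2-\sqrt2\,|x_{n+1}|^2,
\]
and let $L_1$ be the identity component of its special orthogonal or special unitary group. Let $t$ be the first basis vector, $G\subset L_1$ its stabilizer and $V=t^\perp$. Then $\fl_1\cong\g\oplus V$ as a $G$-module. Define a nilpotent algebra $\mathfrak n$ and a $G$-fixed element $y\in\mathfrak n$ as follows, with all other brackets zero:
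\[
\begin{array}{llll}
\mathbb F=\C:&\mathfrak n=U\oplus\R z,&[u,v]=\mathrm{Im}\langle u,v\rangle z,&y=t;\\[2pt]
\mathbb F=\R:&\mathfrak n=\R s\oplus U\oplus U'\oplus\R z,&[s,u]=u',\ \ [u,v']=\langle u,v\rangle z,&y=t+s.
\end{array}
\]
Here $U'$ is a second copy of $U$, and $L_1$ fixes $s$ and $z$.

The group $Z_1=L_1\ltimes\exp\mathfrak n$ is defined over $\mathbb Q(\sqrt2)$. Its Galois conjugate $Z_2$ has a compact Levi factor $L_2$. Restriction of scalars gives a cocompact lattice $\Gamma\ltimes\Lambda$ in $Z=Z_1\times Z_2$, where $\Gamma$ is a cocompact arithmetic lattice of $L_1$ and $\Lambda$ is a lattice in the nilradical. After passing to a finite index subgroup, there is a surjection $\tau:\Gamma\to\mathbb Z$. This is due to Millson \cite{Mil} for $\mathbb F=\R$ and to Kazhdan \cite{Kaz} for $\mathbb F=\C$; see also \cite[Chapter VIII]{BW}. Let $\Gamma_0=\ker\tau$, choose $\gamma$ with $\tau(\gamma)=1$, and for $\varepsilon\ne0$ put
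\[
\widehat M=Z/(\Gamma_0\ltimes\Lambda),\qquad \delta(x)=\exp(\varepsilon y)\,x\,\gamma,\qquad M=\widehat M/\langle\delta\rangle .
\]
The projection $\widehat M\to L_1/\Gamma_0$ is proper, and $\delta$ covers a generator of the deck group over $L_1/\Gamma$. So $M$ is a compact manifold, and $G$ acts on it.

\emph{The metric.} Any nondegenerate form on $\z$ invariant under $G$ and $\ad y$ defines a $G$-invariant metric on $M$. Under $G$ and $\ad y$, the algebra $\z$ is the direct sum of four pieces.
\begin{itemize}
\item The algebra $\g$, annihilated by $\ad y$. It has an invariant form with $n_0$ negative directions.
\item The $V$-isotypic part. For $\mathbb F=\R$, $\ad y$ acts on it as a chain $V\to V\to V\to0$ through the copies in $\fl_1$, $U$ and $U'$. This is $V\otimes\R^{2,1}$ with a nilpotent element of $\so(2,1)$, and it has $n+2$ negative directions. For $\mathbb F=\C$ the chain is $V\to V\to0$. Pairing the two copies by $\mathrm{Im}\langle\cdot,\cdot\rangle$ gives an invariant symmetric form with $2n+2$ negative directions. In both cases the number is $n_0+2$.
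\item A trivial $G$-module on which $\ad y$ is a Jordan block of size $3$, with one negative direction. It is spanned by $t,t',z$ for $\mathbb F=\R$. For $\mathbb F=\C$ it is spanned by the centralizer of $\g$ in $\fl_1$, $it$ and $z$.
\item The space $\R y\oplus\z_2$, on which $\g$ and $\ad y$ vanish. We make it positive definite.
\end{itemize}
There are $2n_0+3$ negative directions and more positive ones, so $m_0=2n_0+3$. Note also that $\g$ occurs only once in $\z$, and that the pure part of $\ker\ad y$ lies in $\g+\mathfrak n$.

\emph{Ergodicity.} In time $T$, an orbit of $\exp(TH)$ in $\widehat M$ crosses $O(T)$ fundamental domains of $\delta$. Since $\Ad\exp(\varepsilon y)$ is unipotent, the resulting distortion is polynomial in $T$. So the orbits of the contracting and expanding horospherical subgroups of $H$ in $Z$ are still contracted and expanded in $M$. By Hopf's argument, the lift of a $G$-invariant function on $M$ is invariant under these subgroups. They generate the normal subgroup $A$ with Lie algebra $\fl_1+U+U'+\R z$, where $U'$ is omitted if $\mathbb F=\C$.

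Viewed on $Z$, the function is then right invariant under the closure of $A\Gamma_0\Lambda$. This closure contains the nilradical of $A$ and its Galois conjugate, because $\mathbb Z[\sqrt2]$ is dense in $\R$. It contains $L_1\times L_2$, because $\Gamma_0\supset[\Gamma,\Gamma]$ projects densely to $L_2$. For $\mathbb F=\C$ the function is therefore constant. For $\mathbb F=\R$ it descends to the $2$-torus given by $s$ and its conjugate, on which $\delta$ is the translation by $(\varepsilon,0)$. We choose $\varepsilon$ so that this translation is ergodic. Then the action on $M$ is ergodic.

\begin{lemma}\label{twist}
Let $P\to M$ be an equivariant submersion from a $G$-manifold with a finite smooth invariant measure. Let $\widehat P$ be the pullback of $\widehat M$, with deck transformation $\delta$. Let $D$ be a nilpotent endomorphism of a $G$-module $F$. If $f:\widehat P\to F$ is continuous and $G$-equivariant and $f\circ\delta=e^Df$, then $f$ takes values in $F^G\cap\ker D$.
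\end{lemma}

\begin{proof}
Let $f'$ be the component of $f$ in the pure part $F'$. If $f'$ takes values in $D^kF'$, then modulo $D^{k+1}F'$ it descends to $P$, where it vanishes by Lemma \ref{borel}. By induction $f'=0$, so $f$ is $G$-invariant.

Suppose that $Df\not\equiv0$. Let $k\ge1$ be maximal with $D^kf\not\equiv0$, and choose a functional $\lambda$ with $\lambda(D^kf)\not\equiv0$. The function $\phi=\lambda(D^{k-1}f)/\lambda(D^kf)$ is defined on a nonempty invariant open set. It is $G$-invariant and satisfies $\phi\circ\delta=\phi+1$. So $\{0\le\phi<1\}$ is a $G$-invariant set of finite positive measure. Pushing its measure to $L_1/\Gamma_0$ gives a nonzero integrable $G$-invariant density. By the Howe--Moore theorem \cite[Chapter 2]{Z1}, applied to its square root, this density is constant. But $L_1/\Gamma_0$ has infinite volume.
\end{proof}

\emph{Failure of both alternatives.} Either alternative of Theorem A would provide:
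\begin{itemize}
\item a submersion $P\to M$ as in Lemma \ref{twist}, whose vertical bundle is spanned by $G$-invariant fields,
\item an action on $P$ of a semisimple algebra $\s\supset\g$, extending that of $\g$,
\item a flat form $\eta:TP\to\s$ with $\eta(Y^*)=Y$.
\end{itemize}
In alternative (2), $\eta$ comes from the Maurer--Cartan form of $S$. In alternative (1), take $P=L/\Gamma$, a Levi subalgebra $\s\supset\g$, and the Maurer--Cartan form modulo the radical. Discarding the ideals that commute with $\g$, we may assume that $\s$ is generated by its pure part $\s'$. By Cartan's formula $\eta$ is $G$-equivariant. By Lemma \ref{borel}, its $\s'$-component vanishes on vertical vectors.

Let $\zeta$ be the pullback to $\widehat P$ of the right invariant Maurer--Cartan form of $Z$. It is flat and $G$-equivariant, and $\delta^*\zeta=e^{\varepsilon\ad y}\zeta$. Define $j_p:\s\to\z$ by $j_p(Y)=\zeta_p(Y^*)$. It is injective on $\s'$, since no nonzero field in $\s'$ is vertical at any point. By Lemma \ref{twist}, $j_p$ is a map of $G$-modules into $\ker\ad y$. The derivatives of $j$ along $\s'$ take values in the pure module $\Hom(\s',\Hom_G(\s,\z))$, so they vanish by the same lemma. Hence $j$ is constant along the orbits of $\s$, and the flatness of $\zeta$ shows that $j_p$ is a homomorphism of Lie algebras.

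Now $j_p(\s')\subset\g+\mathfrak n$. So $j_p(\s)$ is a semisimple subalgebra of $\g+\mathfrak n$ containing $\g$, and it must equal $\g$. By injectivity $\s'=\g$, and thus $\s=\g$. Then $\eta$ vanishes on vertical vectors, so $\eta_p=\phi_p\circ\zeta_p$ for linear maps $\phi_p:\z\to\g$ that restrict to the identity on $\g$. By Lemma \ref{twist}, each $\phi_p$ is the unique equivariant projection $\z\to\g$. Since $\eta$ and $\zeta$ are flat, this projection is a Lie algebra homomorphism. That is impossible, because $\fl_1$ is simple and strictly contains $\g$. This proves part (1).

\subsection*{The finite volume example}
Let $M$ be the stratum of unit area translation surfaces of genus $2$ with a single cone point. These surfaces have no nontrivial translation automorphisms, so $M$ is a connected $7$-manifold. In period coordinates it is locally the unit quadric of the area form on $\R^2\otimes H^1(\Sigma;\R)$. This form is the tensor product of two symplectic forms and has signature $(4,4)$. So $M$ has an $\SL(2,\R)$-invariant metric with $m_0=3=n_0+2$. By Masur and Veech \cite{Mas,Vee}, the volume is finite and the action is ergodic.

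Locally $M$ is $\mathrm{Sp}(4,\R)/\mathrm{Sp}(2,\R)$, with $G$ acting as the other factor of $\mathrm{Sp}(2,\R)\times\mathrm{Sp}(2,\R)$. The normal bundle comes from the complement of this product in $\mathfrak{sp}(4,\R)$. Brackets of that complement span both factors, so the normal bundle is not integrable. This excludes alternative (2) of Theorem B.

On a double coset space, the Lyapunov exponents of $\mathrm{diag}(e^t,e^{-t})$ are weights of an $\mathfrak{sl}(2,\R)$-module, so they are integers. On $M$ they are $0$, $\pm2$ and $\pm1\pm\lambda$, where $\lambda$ is the second exponent of the Hodge bundle, and $\lambda=1/3$ by Bainbridge \cite{Bai}. Lyapunov exponents are unchanged by finite coverings and measurable changes of frame. This excludes alternative (1) and completes the proof of Theorem C.

\end{document}
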